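\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gmod}{\mathfrak{g}\textup{-mod}}
\newcommand{\rmod}{\textup{mod-}}
\newcommand{\Af}{\mathcal{A}_f}
\newcommand{\KL}{\mathrm{KL}_{\mathcal{O}}}
\newcommand{\Da}{\mathcal{D}^{\mathrm{alg}}}
\newcommand{\Ddg}{D^{\mathrm{dg}}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sh}[1]{\langle #1\rangle}
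\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\REnd}{REnd}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}

\title[Formality and Koszul duality for weight modules]{Formality and Koszul duality\\ for weight modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boixeda Alvarez and Morton-Ferguson showed that the derived category of finite weight modules with trivial central character is glued from copies of the derived Category $\mathcal{O}$, along functors Koszul dual to those of Kazhdan and Laumon. We compute this category outright. The derived endomorphism algebra of its simple modules is formal, its cohomology is an explicit finite-dimensional algebra $E$, and the abelian category of $E$-modules is the Kazhdan--Laumon Category $\mathcal{O}$ itself. This gives a Koszul duality functor between the two categories, and a presentation of the abelian category of finite weight modules by quadratic relations. We show that $E$ is Koszul only for products of copies of $\mathfrak{sl}_2$. Finally, we extend the formality theorem and the explicit description to every regular central character, integral or not.
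\end{abstract}

\maketitle

\section{Introduction}

The principal block of the BGG Category $\mathcal{O}$ for a complex semisimple Lie algebra $\g$ is its own Koszul dual: one algebra is at once the Ext algebra of its simple objects and the endomorphism algebra of a projective generator \cite{Soe90,BGS}. In \cite{BM}, Boixeda Alvarez and Morton-Ferguson compared two enlargements of this block, each assembled from copies of it indexed by the Weyl group $W$. The goal of this paper is to show that these two enlargements are also governed by a single algebra, to write that algebra down, and to find its analogue for every regular central character.

\subsection{Two categories and one algebra}

Fix Cartan and Borel subalgebras $\mathfrak{h}\subset\mathfrak{b}\subset\g$. Let $\Phi\supset\Phi^+$ be the roots and positive roots, $Q$ the root lattice, $S\subset W$ the simple reflections, and $X$ the flag variety. We write $\mathfrak{b}^x$ for the conjugate of $\mathfrak{b}$ by $x\in W$, and $\gmod_0$ for the category of all $\g$-modules with trivial central character.

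For $x,u\in W$, let $L^x_u$ be the simple module of $\mathfrak{b}^x$-highest weight $-xu\rho-x\rho$, and put $L=\bigoplus_{x,u}L^x_u$. The category $\Af$ of \emph{finite weight modules} consists of the finite-length objects of $\gmod_0$ whose composition factors are among the $L^x_u$. By \cite[Proposition 1.2]{BM}, these are the finitely generated objects which are sums of finite-dimensional generalized weight spaces with weights in $Q$. Let $\Da$ be the subcategory of $D(\gmod_0)$ generated by $\Af$ under shifts and colimits.

The \emph{Kazhdan--Laumon Category $\mathcal{O}$}, written $\KL$, is the abelian category glued from $|W|$ copies of the Schubert-constructible perverse sheaves on $X$ along convolution with costandard sheaves \cite{KL,MF}. We recall it in Section \ref{sec:glued}.

The main theorem of \cite{BM} is an equivalence $\Da\cong\KL^\vee$. Here $\KL^\vee$ is a new dg category, defined by repeating the gluing construction with the Koszul duals of the gluing functors. The category $\KL$ does not itself appear in that equivalence, and no functor between it and $\Da$ is constructed. Our first theorem relates the two directly.

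Let $\IC_u$ be the intersection cohomology sheaf of the Schubert variety indexed by $u$. Let $A$ be the graded algebra $\Ext^*(\bigoplus_u\IC_u,\bigoplus_u\IC_u)$, and let $e_u\in A$ be the projector onto $\IC_u$.

\begin{definition}\label{def:E}
For $s\in S$, let $I_s\subset A$ be the two-sided ideal generated by the $e_u$ with $su<u$. For a reduced word $w=s_1\cdots s_k$, put $I_w=I_{s_1}\cdots I_{s_k}$, with $I_1=A$. Define
\[E=\{(a_{x,y})\in\mathrm{Mat}_{W\times W}(A)\mid a_{x,y}\in I_{x^{-1}y}\text{ for all }x,y\in W\}.\]
\end{definition}

We will see that $I_w$ depends only on $w$ and that $E$ is a graded subalgebra. Write $\rmod E$ for the finite-dimensional right modules, and $\Ddg(E)$ for the derived category of right dg modules over $E$ with zero differential.

\begin{theorem}\label{thm:main}\leavevmode
\begin{enumerate}
\item There is an equivalence of abelian categories $\KL\cong\rmod E$. Thus finite-dimensional graded $E$-modules form a graded version $\KL^{\mathrm{gr}}$ of $\KL$.
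\item The dg algebra $\REnd(L)$, computed in $\gmod_0$, is formal with cohomology $E$. There is an equivalence of dg categories $\Da\cong\Ddg(E)$ sending $L$ to $E$.
\item There is a triangulated functor $\kappa:D^b(\KL^{\mathrm{gr}})\to\Da$ with $\kappa(M\sh{1})\cong\kappa(M)[-1]$. It induces a bijection from the indecomposable projectives generated in degree zero to the simple objects of $\Af$. If $M$ is perfect, then for all $N$,
\[\bigoplus_{n\in\mathbb{Z}}\Hom(M,N\sh{n}[n])\xrightarrow{\ \sim\ }\Hom(\kappa M,\kappa N).\]
\item The category $\Af$ is equivalent to the category of finite-dimensional nilpotent modules over the quadratic dual $E^!$.
\end{enumerate}
\end{theorem}

It is natural to ask whether the abelian categories $\Af$ and $\KL$ are Koszul dual in the classical sense of \cite{BGS}. This almost never happens, so it is essential in (2) that extensions are computed in $\gmod_0$.

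\begin{theorem}\label{thm:koszul}
The following are equivalent.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The functor $D^b(\Af)\to D^b(\gmod_0)$ is fully faithful.
\item The algebra $E$ is Koszul.
\item Every simple factor of $\g$ is isomorphic to $\mathfrak{sl}_2$.
\end{enumerate}
\end{theorem}

\subsection{Other central characters}\label{sec:introlambda}

Let $\lambda\in\mathfrak{h}^*$ satisfy $\langle\lambda,\alpha^\vee\rangle\neq0$ for all roots $\alpha$, and let $\chi$ be the central character of the Verma module of highest weight $\lambda-\rho$. Let $\Phi_\lambda$ be the set of roots with $\langle\lambda,\alpha^\vee\rangle\in\mathbb{Z}$. Put $\Phi_\lambda^+=\Phi_\lambda\cap\Phi^+$, and let $(W_\lambda,S_\lambda)$ be the corresponding Weyl group. After conjugating $\lambda$ by $W_\lambda$, we assume that $\langle\lambda,\alpha^\vee\rangle<0$ for $\alpha\in\Phi^+_\lambda$. For $x,y\in W$, define $\bar x\in W_\lambda$ and an integer $n(x,y)$ by
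\[\bar x\Phi_\lambda^+=x\Phi^+\cap\Phi_\lambda,\qquad n(x,y)=|x\Phi^+\setminus(y\Phi^+\cup\Phi_\lambda)|.\]
Thus $n(x,y)$ counts the non-integral walls separating two Weyl chambers.

For $x\in W$ and $u\in W_\lambda$, let $L^x_u(\lambda)$ be the simple module of $\mathfrak{b}^x$-highest weight $\bar xu\lambda-x\rho$. Starting from these modules, define $L(\lambda)$, $\mathcal{A}_\lambda$ and $\Da_\lambda\subset D(\gmod_\chi)$ as before. Then $\mathcal{A}_\lambda$ is a sum of blocks of the category of all finite-length generalized weight modules in $\gmod_\chi$ with finite multiplicities (Lemma \ref{lem:block}). Every simple highest weight module with regular central character lies in some $\mathcal{A}_\lambda$.

\begin{theorem}\label{thm:lambda}
Form the algebra $A$ and the ideals $I_w$ for $(W_\lambda,S_\lambda)$, and let
\[E_\lambda=\bigoplus_{x,y\in W}I_{\bar x^{-1}\bar y}\sh{n(x,y)},\]
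where $\sh{n}$ raises degrees by $n$. Multiply as for matrices, except that the product of an $(x,y)$ entry and a $(y,z)$ entry is zero unless $n(x,y)+n(y,z)=n(x,z)$. Then $\REnd(L(\lambda))$ is formal with cohomology $E_\lambda$. Consequently $\Da_\lambda\cong\Ddg(E_\lambda)$, and $\mathcal{A}_\lambda$ is equivalent to the category of finite-dimensional nilpotent $E_\lambda^!$-modules.
\end{theorem}

The setting of \cite{BM} is the case $\lambda=-\rho$. We do not treat singular central characters, or blocks which contain no highest weight module.

\subsection{Connection to earlier work}

The idea that $\Af$ and $\KL$ are Koszul dual is due to \cite{BM}, where it is traced to a count of simple objects by Webster. Our proofs do not use the main theorem of that paper; see Remark \ref{rem:monad} for a comparison.

Within a single copy of Category $\mathcal{O}$, the duality between twisting and shuffling functors is proved in \cite{MOS}, which also develops the relation between linear complexes and quadratic duals used in Section \ref{sec:heart}. For a simple reflection, Proposition \ref{prop:ideals} is a form of the description of twisting as partial coapproximation in \cite{KM}. Dualities which match Ext algebras of perverse sheaves with endomorphisms of projectives are established for Higgs and Coulomb branches in \cite{Web}, and for an affine Springer fiber and the small quantum group in \cite{BBAMY}. We do not address the compatibility with the latter which is conjectured in \cite{BM}.

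Three of our tools are borrowed. The formality criterion is Sullivan's \cite{Sul}; see also \cite{Pet}. The modules on which we test Koszulity are those used by Bezrukavnikov and Polishchuk \cite[Appendix]{Pol} to show that Kazhdan--Laumon categories can have infinite cohomological dimension. The use of a maximal intersection cohomology sheaf in place of the constant sheaf in Section \ref{sec:lambda} is due to Lusztig and Yun \cite{LY}. Their functor is fully faithful for a fixed Borel subgroup, and we determine exactly how it fails to be full when the Borel subgroup varies.

\subsection{Overview of the paper}

In Section \ref{sec:KL} we represent the gluing functors by the ideals $I_w$ and identify $\KL$ with $\rmod E$. In Section \ref{sec:ext} we find the same ideals among extensions of weight modules, and we prove formality. Section \ref{sec:main} completes the proof of Theorem \ref{thm:main}. Section \ref{sec:koszul} treats $\mathfrak{sl}_2$ explicitly and proves Theorem \ref{thm:koszul}. Section \ref{sec:lambda} proves Theorem \ref{thm:lambda}.

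\section{The Kazhdan--Laumon category as a category of modules}\label{sec:KL}

\subsection{Preliminaries}

Let $G$ be the adjoint group of $\g$, with Borel subgroup $B=TU$, so that $X=G/B$. Choose lifts $\dot x\in G$ of the elements $x\in W$, and put $U^x=\dot xU\dot x^{-1}$. Let $\ell$ be the length function and $w_0$ the longest element. The Hecke algebra over $\mathbb{Z}[t^{\pm1}]$ has standard basis $H_w$ and Kazhdan--Lusztig basis $b_u=\sum_yh_{y,u}H_y$, normalized by $b_s=H_s+t$. We write $[H_w]b$ for the coefficient of $H_w$ in $b$.

Let $\mathcal{P}=\mathrm{Perv}_U(X)$, with standard and costandard objects $\Delta_w$ and $\nabla_w$. We use the following known facts.

\begin{enumerate}[label=(O\arabic*)]
\item Put $C=H^*(X)$ and $V=\bigoplus_u\HH(\IC_u)$, where $\HH$ is hypercohomology. Then $\HH$ identifies $A$ with $\End_C(V)$ \cite{Soe90}.
\item The algebra $A$ is Koszul of finite global dimension, and $D^b(\mathcal{P})\cong D^b_U(X)$. There is an equivalence $\mathcal{P}\cong\rmod A$ under which $e_uA$ is the projective cover of $\IC_{w_0u^{-1}}$. It has a standard filtration, with
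\[(e_uA:\Delta_{w_0y^{-1}})=[\Delta_{w_0y^{-1}}:\IC_{w_0u^{-1}}]=h_{y,u}(1).\]
See \cite{Soe90} and \cite[\S1.1 and \S3]{BGS}.
\item The convolution $-*\nabla_w$ is right $t$-exact, with inverse $-*\Delta_{w^{-1}}$. We have $\nabla_x*\nabla_y\cong\nabla_{xy}$ when the lengths add. For all $x,y$, the complex $\nabla_x*\Delta_y$ is perverse, and $[\Delta_x*\nabla_y]=[\Delta_{xy}]$ in the Grothendieck group. The socle of $\Delta_x$ and the head of $\nabla_x$ are $\IC_1$. See \cite[\S2]{BBM}.
\end{enumerate}

We identify $\mathcal{P}$ with $\rmod A$. For $s\in S$, let $\pi_s:X\to G/P_s$ be the usual $\mathbb{P}^1$-bundle. Call $M\in\mathcal{P}$ \emph{$s$-finite} if its composition factors are pulled back along $\pi_s$, that is, if they have the form $\IC_z$ with $zs<z$. For $z=w_0u^{-1}$ this means $su>u$. Hence $M$ is $s$-finite if and only if $MI_s=0$.

\subsection{Gluing functors and ideals}

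The gluing functors are the right-exact endofunctors $F_w={}^pH^0(-*\nabla_w)$ of $\mathcal{P}$.

\begin{proposition}\label{prop:ideals}
The ideal $I_w$ does not depend on the reduced word, and $F_w\cong-\otimes_AI_w$. Moreover $\Tor_i^A(M,I_w)\cong{}^pH^{-i}(M*\nabla_w)$ for all $M\in\mathcal{P}$, and
\begin{equation}\label{eq:dimI}
\dim e_vI_we_u=\sum_{y\in W}h_{y,v}(1)\,h_{w^{-1}y,u}(1).
\end{equation}
\end{proposition}

\begin{proof}
The sequence $0\to\IC_s\to\nabla_s\to\IC_1\to0$ gives a natural map $\eta_s:F_sM\to M$. Its kernel and cokernel are $s$-finite, because $M*\IC_s=\pi_s^*\pi_{s*}M[1]$. In particular its image contains $MI_s$. If $N$ is simple and $s$-finite, then $N*\Delta_s\cong N[-1]$, so $\Hom(F_sM,N)=\Hom(M,N[-1])=0$. Thus $F_sM=(F_sM)I_s$, and the image of $\eta_s$ is exactly $MI_s$.

For a reduced word $w=s_1\cdots s_k$ we have $F_w\cong F_{s_k}\cdots F_{s_1}$. Composing the $\eta_{s_i}$ gives a natural map $\eta_w:F_wM\to M$ with image $MI_{s_1}\cdots I_{s_k}$, whose kernel has no composition factor $\IC_1$. It is nonzero for $M=A$, since every $I_s$ contains $e_{w_0}$. It is induced by an element of the one-dimensional space $\Hom(\nabla_w,\IC_1)$, so its image does not depend on the word.

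Now let $M$ be projective. For every $x$ and every $i\ne0$,
\[\Hom(M*\nabla_w,\nabla_x[i])=\Hom(M,\nabla_x*\Delta_{w^{-1}}[i])=0.\]
Hence the restriction of $M*\nabla_w$ to each Schubert cell lies in perverse degree zero, so $M*\nabla_w$ is perverse and has a standard filtration. Its socle is then a sum of copies of $\IC_1$, which forces $\eta_w$ to be injective. Taking $M=A$ gives an isomorphism of bimodules $F_w(A)\cong I_w$. The descriptions of $F_w$ and of $\Tor$ follow by taking projective resolutions.

Finally, $\dim e_vI_we_u$ is the multiplicity of $\IC_{w_0u^{-1}}$ in $(e_vA)*\nabla_w$. The class of this object is $\sum_yh_{y,v}(1)[\Delta_{w_0y^{-1}w}]$, which gives \eqref{eq:dimI}.
\end{proof}

Since $I_s^2=I_s$, we have $I_wI_s=I_{ws}$ if $ws>w$, and $I_wI_s=I_w\subset I_{ws}$ otherwise. So $I_xI_y\subset I_{xy}$ for all $x,y$, and $E$ is an algebra.

\subsection{The glued category}\label{sec:glued}

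Kazhdan and Laumon's construction provides natural transformations $\nu_{x,y}:F_yF_x\to F_{xy}$; see \cite{KL,Pol} and \cite[\S4.2]{MF}. It is carried out over the closure of a finite field, where $\mathcal{P}$ and the $F_w$ are the same as over $\C$ \cite[\S6.1]{BBD}. We need only the following properties.

\begin{enumerate}[label=(G\arabic*)]
\item The $\nu_{x,y}$ are associative. They are identities when $x$ or $y$ is $1$, and isomorphisms when $\ell(xy)=\ell(x)+\ell(y)$.
\item The cokernel of $\nu_{s,s}:F_sF_sM\to M$ is $s$-finite.
\end{enumerate}

To see (G2), recall that $j:G/U\hookrightarrow\mathcal{V}_s$ is the complement of the zero section in a rank two vector bundle over $G/[P_s,P_s]$. The map $\nu_{s,s}$ is the restriction to $G/U$ of the Fourier transform of a counit ${}^pj_!j^*N\to N$. The cokernel of this counit is supported on the zero section, so its Fourier transform is pulled back from the base.

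\begin{definition}
An object of $\KL$ is a tuple $(M_x)_{x\in W}$ of objects of $\mathcal{P}$ with maps $\alpha_{x,y}:F_yM_x\to M_{xy}$, such that $\alpha_{x,1}=\mathrm{id}$ and $\alpha_{xy,z}\circ F_z\alpha_{x,y}=\alpha_{x,yz}\circ\nu_{y,z}$.
\end{definition}

This is \cite[Definition 1.3]{BM} with the indices inverted. The variant glued from $\mathrm{Perv}_B(X)$, which also appears in \cite{BM,MF}, is the full subcategory of tuples with $B$-equivariant entries.

\begin{proposition}\label{prop:KL}
For any $\nu$ satisfying \textup{(G1)} and \textup{(G2)}, we have $\KL\cong\rmod E$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:ideals}, $\nu_{x,y}$ is a bimodule map $I_x\otimes_AI_y\to I_{xy}$. We first show that it is a multiple of the product map. By (O1), $C$ is central in $A$. Put $\epsilon=e_{w_0}$, which lies in every $I_w$. Then $\epsilon V$ is free of rank one over $C$, so $\epsilon A\epsilon=C\epsilon\cong C$. Define $c_{x,y}\in C$ by $\nu_{x,y}(\epsilon\otimes\epsilon)=c_{x,y}\epsilon$.

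Let $J$ be the image of $a\otimes b\mapsto\nu_{x,y}(a\otimes b)-c_{x,y}ab$. It is an ideal of $A$. Since
\[\epsilon(I_x\otimes_AI_y)\epsilon=\epsilon A\otimes_AA\epsilon=C(\epsilon\otimes\epsilon),\]
we have $\epsilon J\epsilon=0$, and so $(\epsilon A)J(A\epsilon)=0$. Now $V$ is a quotient of a free $C$-module, so $A\epsilon V=V$. It also embeds in a free module, because $C$ is a Frobenius algebra, so no nonzero vector is killed by $\epsilon A$. Therefore $JV=0$. This shows that $J=0$, that is, $\nu_{x,y}(a\otimes b)=c_{x,y}ab$.

Associativity now reads
\begin{equation}\label{eq:cocycle}
c_{x,y}\,c_{xy,z}=c_{y,z}\,c_{x,yz}.
\end{equation}
Every element of $C$ is invertible or nilpotent, so $c_{x,y}$ is invertible whenever $\epsilon$ lies in the image of $\nu_{x,y}$. This holds when the lengths add by (G1), and for $x=y=s$ by (G2). If $xs<x$, then \eqref{eq:cocycle} for the triple $(xs,s,s)$ shows that $c_{x,s}$ is invertible. Using the triples $(x,y,s)$ and induction on $\ell(y)$, we find that every $c_{x,y}$ is invertible.

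Given a tuple $(M_x,\alpha_{x,y})$, set $m\cdot a=c_{x,y}^{-1}\alpha_{x,y}(m\otimes a)$ for $m\in M_x$ and for $a\in I_y$ placed in the entry $(x,xy)$. By \eqref{eq:cocycle}, the conditions defining $\KL$ say exactly that this makes $\bigoplus_xM_x$ a right $E$-module.
\end{proof}

\section{Extensions between finite weight modules}\label{sec:ext}

\subsection{The Ext algebra}

Beilinson--Bernstein localization \cite{BB} and the Riemann--Hilbert correspondence send $L^x_u$ to the translate $\IC^x_u=\dot x_*\IC_u$. Both are functors of dg categories, so we may compute $\REnd(L)$ in the constructible derived category of $X$. Put $\IC^x=\bigoplus_u\IC^x_u$.

\begin{lemma}\label{lem:poincare}
For $w=x^{-1}y$, we have
\[\sum_i\dim\Ext^i(L^y_u,L^x_v)\,t^i=t^{\ell(w)}\,[H_w](b_vb_{u^{-1}}).\]
\end{lemma}

\begin{proof}
After translating we may assume $x=1$. Let $\delta_w$ be the skyscraper sheaf at $\dot wB$, so that $\IC^w_u=\delta_w*\IC_u$. The functor $-*\IC_u$ is left adjoint to $-*\IC_{u^{-1}}$, so the group in question is $\Ext^i(\delta_w,\IC_v*\IC_{u^{-1}})$. By the decomposition theorem, $\IC_v*\IC_{u^{-1}}$ is a sum of shifts of the $\IC_z$, with multiplicities given by the expansion of $b_vb_{u^{-1}}$ in the $b_z$. Finally, $\Ext^i(\delta_w,\IC_z)\cong\Ext^{i-\ell(w)}(\Delta_w,\IC_z)$, and $\Ext^*(\Delta_w,\IC_z)$ has Poincar\'e polynomial $h_{w,z}$ \cite{KL80}.
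\end{proof}

\begin{proposition}\label{prop:ext}
Hypercohomology maps $\Ext^*(\IC^y,\IC^x)$ isomorphically onto $I_{x^{-1}y}\subset\End_C(V)$. Hence $\Ext^*(L,L)\cong E$ as graded algebras.
\end{proposition}

\begin{proof}
Since $G$ is connected, it acts trivially on $C$, so the identification $\HH(\IC^x)=V$ is $C$-linear. Let $J_{x,y}\subset A$ be the image of $\Ext^*(\IC^y,\IC^x)$. Then $J_{x,y}J_{y,z}\subset J_{x,z}$, and $J_{x,x}=A$ by (O1).

If $su<u$, then $\dot s$ preserves the Schubert variety of $u$, so $\IC^{xs}_u\cong\IC^x_u$. Such an isomorphism induces a nonzero element of degree zero in $e_uAe_u$, that is, a nonzero multiple of $e_u$. Thus $I_s\subset J_{x,xs}$. Multiplying along a reduced word gives $I_{x^{-1}y}\subset J_{x,y}$.

At $t=1$, the formula of Lemma \ref{lem:poincare} becomes the right-hand side of \eqref{eq:dimI}. So $\dim\Ext^*(\IC^y,\IC^x)=\dim I_{x^{-1}y}$. This proves both the injectivity and the description of the image.
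\end{proof}

The algebra $E$ is generated by its diagonal copies of $A$ and by the elements $e_u$, $su<u$, in the entries $(x,xs)$. As $A$ is Koszul, we obtain the following.

\begin{corollary}\label{cor:gen}
The algebra $E$ is generated in degrees $0$ and $1$. Two simple objects of $\Af$ with a nonsplit extension are highest weight modules for a common Borel subalgebra $\mathfrak{b}^x$.
\end{corollary}

\subsection{Formality}

We include a proof of the form of Sullivan's criterion that we need.

\begin{lemma}\label{lem:sullivan}
Let $a\in\C^\times$ have infinite order. If a dg algebra has an automorphism in the homotopy category of dg algebras which acts on $H^i$ by $a^i$ for all $i$, then it is formal.
\end{lemma}

\begin{proof}
By homotopy transfer, we obtain a minimal $A_\infty$-structure $(m_n)$ on the cohomology and an $A_\infty$-automorphism $(\phi_n)$ with $\phi_1=a^{\deg}$. Any $n$-linear map $f$ of degree $d$ satisfies $\phi_1f=a^df\phi_1^{\otimes n}$.

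Let $n\geq2$, and suppose $\phi_k=0$ for $1<k<n$. Transport everything along an isomorphism whose only components are the identity and an $n$-linear map $\psi$ of degree $1-n$. This leaves all components of arity less than $n$ unchanged, and replaces $\phi_n$ by $\phi_n+(1-a^{1-n})\psi\phi_1^{\otimes n}$. We can choose $\psi$ so that this vanishes. The process converges arity by arity, so we may assume $\phi=\phi_1$. Then $\phi_1m_n=m_n\phi_1^{\otimes n}$. As $m_n$ has degree $2-n$, it vanishes for $n\neq2$.
\end{proof}

\begin{proposition}\label{prop:formal}
The dg algebra $\REnd(L)$ is formal.
\end{proposition}

\begin{proof}
Fix a prime $p$ and an isomorphism of coefficient fields $\overline{\mathbb{Q}}_p\cong\C$. By the comparison theorem \cite[\S6.1.2]{BBD}, we may compute with \'etale sheaves on $X$. The variety $X$ and the translates of its Schubert varieties are defined over $\mathbb{Q}$. Hence an automorphism $\sigma$ of the ground field $\C$ induces a dg autoequivalence $\sigma^*$, linear over the coefficients, with $\sigma^*\IC^x_u\cong\IC^x_u$.

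Choose $\sigma$ whose image under the $p$-adic cyclotomic character has infinite order. The ring $C$ is generated by Chern classes of line bundles defined over $\mathbb{Q}$. So $\sigma$ acts on $C$ by $a^{\deg}$, for a scalar $a$ of infinite order.

A choice of isomorphism $\sigma^*\IC^x_u\cong\IC^x_u$ gives a graded automorphism $\tau$ of $\HH(\IC^x_u)$ with $\tau(cm)=a^{\deg c}c\,\tau(m)$. Then $a^{-\deg}\tau$ is a $C$-linear automorphism of degree zero, hence a scalar by (O1). We rescale each isomorphism so that $\tau=a^{\deg}$.

These choices define an automorphism $\phi$ of $\REnd(L)$ in the homotopy category. For $f\in\Ext^i(\IC^y,\IC^x)$ we have $\HH(\phi f)=\tau\HH(f)\tau^{-1}=a^i\HH(f)$. Since $\HH$ is injective by Proposition \ref{prop:ext}, $\phi f=a^if$. Lemma \ref{lem:sullivan} now applies.
\end{proof}

\section{The main equivalence}\label{sec:main}

\subsection{Koszul duality}

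\begin{proof}[Proof of Theorem \ref{thm:main}, parts \textup{(1)--(3)}]
Part (1) is Proposition \ref{prop:KL}. The quotient of $\mathcal{U}(\g)$ by a regular central character is noetherian, and has finite global dimension by localization. So $L$ is a compact generator of $\Da$. By \cite[\S4]{Kel}, $\RHom(L,-)$ identifies $\Da$ with the derived category of dg modules over $\REnd(L)$. Part (2) now follows from Propositions \ref{prop:ext} and \ref{prop:formal}.

For a complex $M$ of graded $E$-modules, let $\mathrm{Tot}(M)$ be the dg module with $\bigoplus_{i+j=n}M^i_j$ in degree $n$. Let $\kappa$ be $\mathrm{Tot}$ followed by the equivalence in (2). Then $\kappa(M\sh1)\cong\kappa(M)[-1]$. The indecomposable projectives generated in degree zero are the $fE$, for $f$ a primitive idempotent of $E^0=\End(L)$, and $\kappa(fE)$ is the simple module $fL$. This gives the bijection. For $M=E$, both sides of the formula in (3) are $\bigoplus_nH^n(N)_{-n}$. The general case follows by taking shifts, cones and summands.
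\end{proof}

\begin{remark}\label{rem:monad}
Restriction to the diagonal subalgebra $A^{\oplus W}\subset E$ is conservative and preserves colimits. So $\Da$ is the category of algebras over the monad $-\otimes^{\mathbf{L}}_{A^{\oplus W}}E$ on $\bigoplus_W\Ddg(A)$, where $\Ddg(A)$ is the derived Category $\mathcal{O}$. This recovers a monadic description as in \cite{BM}. The monad is now given by a strictly associative algebra, and this is the same algebra that defines the gluing of Kazhdan and Laumon.
\end{remark}

\subsection{The heart of the \texorpdfstring{$t$}{t}-structure}\label{sec:heart}

By definition, $E^!$ is the tensor algebra of $(E^1)^*$ over $E^0$, modulo the ideal generated by the image of the transpose of the product $E^1\otimes_{E^0}E^1\to E^2$. A module is \emph{nilpotent} if it is killed by all elements of large degree.

\begin{proof}[Proof of Theorem \ref{thm:main}, part \textup{(4)}]
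Let $N$ be a finite-dimensional $E^0$-module placed in degree zero. An $E^!$-module structure on $N$ is the same as an $E^0$-linear map $d:N\to N\otimes_{E^0}E^1$ whose $E$-linear extension to $N\otimes_{E^0}E$ has square zero. It is nilpotent if and only if $N$ has a filtration $0=N_0\subset\dots\subset N_r=N$ with $dN_i\subset N_{i-1}\otimes E^1$.

In that case the dg module $(N\otimes_{E^0}E,d)$ is an iterated extension of summands of $E$. So it is homotopically projective, and it corresponds to an object of $\Af$. There are no nonzero homotopies between two such dg modules, since $E^{<0}=0$. Their morphisms in $\Ddg(E)$ are therefore the $E^0$-linear maps $N\to N'$ commuting with $d$. We obtain a fully faithful functor to $\Af$ whose image contains the simple objects. A morphism of degree one is represented by a map $N\to N'\otimes E^1$, and the corresponding extension is a dg module of the same kind built on $N'\oplus N$. So the image is closed under extensions, and is all of $\Af$.
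\end{proof}

\section{Explicit objects and Koszulity}\label{sec:koszul}

\subsection{The case of \texorpdfstring{$\mathfrak{sl}_2$}{sl2}}\label{sec:sl2}

Here $X=\mathbb{P}^1$, and the simple objects of $\Af$ are the skyscrapers at $0$ and $\infty$ and the shifted constant sheaf. Write $P_0,P_\infty,P_c$ for the corresponding projective $E$-modules, and $S_0,S_\infty,S_c$ for their heads. The graded layers of $P_i$ are $S_i,S_c$ for $i=0,\infty$, and those of $P_c$ are $S_c$, $S_0\oplus S_\infty$, $S_c$. By Corollary \ref{cor:gen}, there are exact sequences
\begin{gather*}
0\to S_c\sh1\to P_i\to S_i\to0\qquad(i=0,\infty),\\
0\to S_c\sh2\to(P_0\oplus P_\infty)\sh1\to P_c\to S_c\to0.
\end{gather*}
Splicing them gives linear resolutions of all simple modules, so $E$ is Koszul.

\subsection{An obstruction in rank two}

We return to arbitrary $\g$. Let $K$ be the one-dimensional head of $e_1A$, in degree zero. As an object of $\mathcal{P}$ it is the shifted constant sheaf. Since $KI_s=0$ for all $s$, there is a simple $E$-module $K_x$ with $K$ in position $x$ and zero elsewhere.

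\begin{lemma}\label{lem:tor}
We have $K\otimes^{\mathbf{L}}_AI_w\cong K\sh{2\ell(w)}[\ell(w)]$.
\end{lemma}

\begin{proof}
Since $K*\nabla_s\cong K[1]$, Proposition \ref{prop:ideals} gives the statement up to the grading shift. To find the shift, write $t^{\ell(w)}H_w=\sum_um_ub_u$. By Lemma \ref{lem:poincare} and Proposition \ref{prop:ext}, the graded dimension of $e_vI_we_1$ is $t^{\ell(w)}h_{w,v}$, and that of $e_vAe_u$ is $\sum_yh_{y,v}h_{y,u}$. Hence $[I_we_1]=\sum_um_u[Ae_u]$ in the Grothendieck group of graded left $A$-modules. The graded Euler characteristic of $K\otimes^{\mathbf{L}}_AI_we_1$ is therefore $m_1$. The character $H_s\mapsto-t$ kills every $b_u$ with $u\neq1$, so $m_1=(-t^2)^{\ell(w)}$.
\end{proof}

\begin{proposition}\label{prop:notkoszul}
If two simple reflections $s,s'$ do not commute, then $E$ is not Koszul.
\end{proposition}

\begin{proof}
Suppose that $E$ is Koszul, so that $\Ext^i(K_x,K_1\sh j)=0$ in graded modules unless $i=j$. Put $\beta_k(x)=\dim\Ext^{2k}(K_x,K_1\sh{2k})$.

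Let $y\neq1$, let $E_y$ be the $y$-th row of $E$, and put $N_y=K\otimes^{\mathbf{L}}_AE_y$. The module $K_1$ vanishes in position $y$, so $\RHom_E(N_y,K_1\sh j)=0$ for all $j$ by adjunction. By Lemma \ref{lem:tor},
\[H^{-d}(N_y)=\bigoplus_{\ell(y^{-1}x)=d}K_x\sh{2d}.\]
The sum is direct because $K\otimes_AI_w=0$ for $w\neq1$.

Fix $k$. The spectral sequence with second page $\Ext^i(H^{-d}(N_y),K_1\sh{2k})$ converges to zero. Its terms vanish off the line $i=2k-2d$, and its $r$-th differential sends $(i,d)$ to $(i+r,d-r+1)$. So only the second differential can be nonzero, and we obtain an exact sequence
\begin{equation}\label{eq:exact}
\cdots\to Z_2\to Z_1\to Z_0\to0,\qquad\dim Z_d=\sum_{\ell(y^{-1}x)=d}\beta_{k-d}(x).
\end{equation}

Exactness at $Z_0$ gives $\beta_k(y)\le\sum_{r\in S}\beta_{k-1}(yr)$. By induction on $k$, it follows that $\beta_k(y)=0$ for $k<\ell(y)$. Now take $k=\ell(y)$ and write $\beta(x)=\beta_{\ell(x)}(x)$. By the vanishing just proved, $\dim Z_d$ is the sum of $\beta(x)$ over the elements $x$ of length $\ell(y)-d$ which begin a reduced word for $y$.

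We have $\beta(1)=1$. Taking $y=s$ or $s'$ in \eqref{eq:exact} gives $\beta(s)=\beta(s')=1$. The elements $ss'$ and $s's$ have unique reduced words, so taking them for $y$ gives $\beta(ss')=\beta(s's)=0$. Finally, let $y$ be the longest element of $\langle s,s'\rangle$, of length $m\geq3$. Then \eqref{eq:exact} begins $0\to Z_m\to Z_{m-1}\to Z_{m-2}$, with terms of dimensions $1$, $2$ and $0$. This contradicts exactness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:koszul}]
Proposition \ref{prop:notkoszul} shows that (b) implies (c). The algebra $E$ of a product is the tensor product of the algebras of the factors, so (c) implies (b) by Section \ref{sec:sl2}.

Let $Y$ be the Yoneda algebra of $L$ in $\Af$. By d\'evissage, (a) holds if and only if the natural map $Y\to E$ is bijective. This map is bijective in degrees $0$ and $1$, so it is surjective by Corollary \ref{cor:gen}. By Theorem \ref{thm:main}(4), $\Af$ is the category of finite-dimensional comodules over the graded dual of $E^!$. Thus $Y$ is computed by the cobar complex, and $Y^i=\bigoplus_j\Ext^i(E^0,E^0\sh j)$, with Ext taken in graded $E^!$-modules.

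If (a) holds, then $Y$ is generated in degrees $0$ and $1$, so only the terms with $i=j$ occur. Then $E^!$ is Koszul, and hence so is its Yoneda algebra $Y\cong E$ \cite[\S2.9--2.10]{BGS}. Conversely, if $E$ is Koszul, then $E^!$ is its Koszul dual and $\dim Y=\dim E$. The surjection $Y\to E$ is then bijective.
\end{proof}

\section{Arbitrary regular central characters}\label{sec:lambda}

We use the notation of Section \ref{sec:introlambda}. From now on $H_z$, $b_u$ and $h_{z,u}$ refer to $(W_\lambda,S_\lambda)$, which has length function $\ell_\lambda$ and longest element $w_\lambda$. Counting walls gives
\begin{equation}\label{eq:length}
\ell(x^{-1}y)=\ell_\lambda(\bar x^{-1}\bar y)+n(x,y).
\end{equation}
We identify $W$ with the set of $T$-fixed points of $X$. Localization identifies $\gmod_\chi$ with modules over a sheaf $\mathscr{D}_\lambda$ of twisted differential operators. It sends $L^x_u(\lambda)$ to the simple $U^x$-equivariant module $\IC^x_u$ attached to the $U^x$-orbit of $\bar xu$.

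\subsection{Preliminaries}

\begin{lemma}\label{lem:block}
The category $\mathcal{A}_\lambda$ is a direct summand of the category of finite-length generalized weight modules in $\gmod_\chi$ with finite multiplicities.
\end{lemma}

\begin{proof}
Let $M$ and $M'$ be simple objects, with $M\in\mathcal{A}_\lambda$ and $M'\notin\mathcal{A}_\lambda$. We must show that they have no extensions, and may assume that $M'$ has weights in $\lambda-\rho+Q$. As $W_\lambda=\{w\mid w\lambda-\lambda\in Q\}$, the module $M'$ is not a highest weight module for any $\mathfrak{b}^x$. By \cite[Theorem 4.18]{Fer}, there are then two opposite root vectors which act injectively on $M'$. They act bijectively because the multiplicities are finite. One of them, say $\xi$, acts locally nilpotently on $M$. In any extension $0\to M'\to N\to M\to0$, the $\xi$-torsion of $N$ is a submodule complementary to $M'$. Extensions in the other order split by restricted duality.
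\end{proof}

\begin{lemma}\label{lem:rational}
There is a rational weight $\lambda'$, satisfying the assumptions of Section \textup{\ref{sec:introlambda}}, such that $\Phi_{\lambda'}=\Phi_\lambda$ and $\REnd(L(\lambda))\simeq\REnd(L(\lambda'))$.
\end{lemma}

\begin{proof}
Let $\Psi=\Phi\cap\mathbb{Q}\Phi_\lambda$. The weight $\lambda$ is rational on $\Psi^\vee$, so the weights which agree with it there form an affine space defined over $\mathbb{Q}$. No coroot outside $\Psi^\vee$ is constant on this space. So it contains a rational $\lambda'$ with $\Phi_{\lambda'}=\Phi_\lambda$.

Replacing $\Phi^+$ by another positive system containing $\Phi_\lambda^+$ only permutes the summands of $L(\lambda)$. So we may assume that $\Psi$ is the root system of the Levi factor of a parabolic subgroup $P\supset B$. Let $U_P^-$ be the opposite unipotent radical, and let $j:U_P^-\times P/B\hookrightarrow X$ be the open embedding. For $w\in W_\lambda$, the $U^x$-orbit of $w$ is the product of $U^x\cap U_P^-$ with an orbit in $P/B$.

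Each $\IC^x_u$ lies in the triangulated category generated by the $*$-extensions from these orbits, which are the localizations of dual Verma modules. Hence $\IC^x_u=j_*j^*\IC^x_u$, and $\REnd(L(\lambda))$ may be computed after applying $j^*$. Now $j^*\mathscr{D}_\lambda$ is the external product of the untwisted differential operators on $U_P^-$ with the $\lambda$-twisted ones on $P/B$. Likewise, $j^*\IC^x_u$ is the external product of the direct image of the structure sheaf of $U^x\cap U_P^-$ with the simple module attached to an orbit in $P/B$. These data depend only on the values of $\lambda$ on $\Psi^\vee$.
\end{proof}

Since $E_\lambda=E_{\lambda'}$, we assume from now on that $\lambda$ is rational.

\subsection{Twisted sheaves on the flag variety}

The class of $\lambda-\rho$ modulo $Q$ defines a rank one character sheaf $\mathcal{L}$ of finite order on $T$, whose stabilizer in $W$ is $W_\lambda$. The Riemann--Hilbert correspondence identifies regular holonomic complexes of $\mathscr{D}_\lambda$-modules with the category $D_\lambda$ of complexes on $G/U$ which are $(T,\mathcal{L})$-equivariant on the right, in the sense of \cite[\S2]{LY}. We view these as twisted complexes on $X$.

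Let $D^T_\lambda$ be the category of complexes which are also $(T,\mathcal{L})$-equivariant on the left. Each $\IC^x_u$ lifts to $D_\lambda^T$, and every object of $D^T_\lambda$ has zero stalk at the fixed points outside $W_\lambda$. The groups $\Ext^*_T$ in $D^T_\lambda$ are graded bimodules over $R=H^*_T(\mathrm{pt})=\mathrm{Sym}(\mathfrak{h}^*)$. Unless we say otherwise, $R$ acts on the left.

Call $g\in W$ \emph{admissible} if $g\Phi_\lambda^+\subset\Phi^+$. For example, $y^{-1}\bar y$ is admissible for every $y$. We use the following facts from \cite[Chapter 1]{Lus} and \cite[\S\S3--5]{LY}. They are stated there for $U$-orbits, and follow for $U^x$-orbits by left translation.

\begin{enumerate}[label=(T\arabic*)]
\item For admissible $g$, right convolution with the clean sheaf on the cell of $g^{-1}$ is an equivalence $J_g:D_\lambda\to D_{g\lambda}$. It respects left equivariance and twists the right action of $R$ by $g$. The object $J_g\IC^x_v$ is the simple object attached to the $U^x$-orbit of $\bar xvg^{-1}$.
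\item For $z\in W_\lambda$, let $O$ be the $U^x$-orbit of $\bar xzg^{-1}$. The $*$- and $!$-restrictions of $J_g\IC^x_v$ to $O$ have graded ranks $t^{-\dim O}h_{z,v}(t^{-1})$ and $t^{-\dim O}h_{z,v}(t)$.
\item For $s\in S_\lambda$, there is an admissible $g$ with $gsg^{-1}\in S$. The twist $g\lambda$ descends along $\pi=\pi_{gsg^{-1}}$, and $\theta_s=J_g^{-1}\pi^*\pi_*J_g[1]$ is self-adjoint. For a word $\mathbf{s}=(s_1,\dots,s_k)$ in $S_\lambda$, the object
\[\mathcal{B}^x_{\mathbf{s}}=\theta_{s_k}\cdots\theta_{s_1}\IC^x_1\]
is a sum of shifts of the $\IC^x_v$, with multiplicities given by the expansion of $b_{\mathbf{s}}=b_{s_1}\cdots b_{s_k}$ in the $b_v$.
\end{enumerate}

We also use the localization theorem \cite[\S6]{GKM} in the following form. Let $T'\subset T$ be a subtorus, and let $\mathfrak{p}$ be the kernel of $R\to H^*_{T'}(\mathrm{pt})$. Then restriction gives an isomorphism
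\begin{equation}\label{eq:loc}
\Ext^*_T(\cF,\cG)_{\mathfrak{p}}\cong\Ext^*_T(\cF|_{X^{T'}},\cG|_{X^{T'}})_{\mathfrak{p}}.
\end{equation}
Indeed, let $j$ be the inclusion of $X\setminus X^{T'}$. The third term in the long exact sequence is $\Ext_T^*(\cF,j_!j^*\cG)$. It is a module over $H^*_T(X\setminus X^{T'})$, which vanishes at $\mathfrak{p}$.

For $z\in W_\lambda$, let $R_z$ be the bimodule $R$ with right action twisted by $z$. We write tensor products over $R$ by juxtaposition. Put $\sB_s=R\otimes_{R^s}R\sh{-1}$ and $\sB_{\mathbf{s}}=\sB_{s_1}\cdots\sB_{s_k}$. Soergel's formula \cite[Theorem 5.15]{Soe07} says that the space of bimodule maps $\Hom^*(R_z,\sB_{\mathbf{s}})$ is free of graded rank $t^{\ell_\lambda(z)}[H_z]b_{\mathbf{s}}$.

\begin{lemma}\label{lem:rank}
Let $\cF=\mathcal{B}^y_{\mathbf{r}}$ and $\cG=\mathcal{B}^x_{\mathbf{s}}$. Then $\Ext^*_T(\cF,\cG)$ is free over $R$, and $\Ext^*(\cF,\cG)=\C\otimes_R\Ext^*_T(\cF,\cG)$. Moreover, $\Ext^*_T(\cF,\cG)$ has the same Hilbert series as $\Hom^*(R_{\bar y}\sB_{\mathbf{r}},R_{\bar x}\sB_{\mathbf{s}})\sh{n(x,y)}$.
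\end{lemma}

\begin{proof}
Both $\theta_s$ and $-\otimes_R\sB_s$ are self-adjoint, so we may assume that $\mathbf{r}$ is empty. Put $g=y^{-1}\bar y$ and $z=\bar x^{-1}\bar y$. By (T1), $J_g\cF$ is the skyscraper at $y=\bar xzg^{-1}$. The $U^x$-orbit of this point has dimension $\ell(x^{-1}y)$. So by (T2) and (T3), $\Ext^*(\cF,\cG)$ has Poincar\'e polynomial $t^{\ell(x^{-1}y)}[H_z]b_{\mathbf{s}}$. Its exponents all have the same parity, so the spectral sequence from $R\otimes\Ext^*$ to $\Ext^*_T$ degenerates. This proves the first two claims. The last follows from \eqref{eq:length} and Soergel's formula.
\end{proof}

\subsection{A functor to bimodules}

Let $\Theta=\IC^1_{w_\lambda}$, and define the graded bimodule
\[\MM(\cF)=\Ext^*_T(\Theta,\cF)\sh{-\ell_\lambda(w_\lambda)}.\]

\begin{lemma}\label{lem:M}
We have $\MM(\mathcal{B}^y_{\mathbf{r}})\cong R_{\bar y}\sB_{\mathbf{r}}\sh{n(1,y)}$.
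\end{lemma}

\begin{proof}
For $g=y^{-1}\bar y$, the module $\Ext^*_T(\Theta,\IC^y_1)$ is dual to the equivariant stalk of $J_g\Theta$ at $y$. We have $h_{\bar y,w_\lambda}=t^{\ell_\lambda(w_\lambda)-\ell_\lambda(\bar y)}$. So (T2) and \eqref{eq:length} show that $\MM(\IC^y_1)$ is free on one generator of degree $n(1,y)$. The only fixed point at which $\IC^y_1$ has a nonzero stalk is $\bar y$. By \eqref{eq:loc} with $T'=T$, the right action is therefore that of $R_{\bar y}$. This proves the lemma for the empty word.

Now let $s$, $g$ and $\pi$ be as in (T3), and let $\alpha_s$ be the positive root of $s$. The element $w_\lambda g^{-1}$ makes the simple root $g\alpha_s$ negative, so $J_g\Theta=\pi^*\Theta'$ for some $\Theta'$. The projective bundle formula and adjunction give
\begin{align*}
\Ext^*_T(\pi^*\Theta',\pi^*\pi_*J_g\cF)&=\Ext^*_T(\Theta',\pi_*J_g\cF)\otimes_{R^{gsg^{-1}}}R\\
&=\Ext^*_T(J_g\Theta,J_g\cF)\otimes_{R^{gsg^{-1}}}R.
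\end{align*}
Undoing the twist by $g$, we get $\MM(\theta_s\cF)\cong\MM(\cF)\sB_s$, and the lemma follows by induction.
\end{proof}

Let $q_{x,y}\in R$ be the product of the roots $\alpha\in\Phi^+\setminus\Phi_\lambda$ which lie in $x\Phi^+$ but not in $y\Phi^+$. Roots have degree two, so
\begin{equation}\label{eq:degq}
\deg q_{x,y}=n(x,y)+n(1,y)-n(1,x).
\end{equation}

\begin{proposition}\label{prop:image}
Let $\cF=\mathcal{B}^y_{\mathbf{r}}$ and $\cG=\mathcal{B}^x_{\mathbf{s}}$. Then $\MM$ gives an isomorphism
\[\Ext^*_T(\cF,\cG)\xrightarrow{\ \sim\ }q_{x,y}\cdot\Hom^*(\MM\cF,\MM\cG).\]
\end{proposition}

\begin{proof}
By Lemmas \ref{lem:rank} and \ref{lem:M} and by \eqref{eq:degq}, the two sides have the same Hilbert series. So it suffices to show that for nonzero $f\in\Ext^*_T(\cF,\cG)$, the map $\MM(f)$ is nonzero and divisible by $q_{x,y}$.

Since $\Ext^*_T(\cF,\cG)$ is free, \eqref{eq:loc} with $T'=T$ shows that, over the fraction field of $R$, the map $f$ is nonzero on the stalk at some $w\in W_\lambda$. The stalk of $\Theta$ at $w$ is nonzero by (T2). Applying \eqref{eq:loc} again, we find $m\in\MM(\cF)$ with $f\circ m\neq0$. Thus $\MM(f)\neq0$.

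The module $\MM(\cG)$ is free, and distinct positive roots are coprime. So it remains to show that $f\circ m\in\alpha\MM(\cG)$ for each $m\in\MM(\cF)$ and each factor $\alpha$ of $q_{x,y}$. By freeness, this can be checked after localizing at $(\alpha)$. By \eqref{eq:loc}, it can then be checked on each component $Y$ of the fixed locus of $(\ker\alpha)^\circ$.

Such a $Y$ is a projective line with two $T$-fixed points $w$ and $s_\alpha w$. Each of the root subgroups $U_{\alpha}$, $U_{-\alpha}$ has two orbits on $Y$, one through each fixed point. By the choice of $\alpha$, the complexes $\Theta$ and $\cG$ are $U_\alpha$-equivariant, while $\cF$ is $U_{-\alpha}$-equivariant. As $\alpha\notin\Phi_\lambda$, at most one of the two fixed points lies in $W_\lambda$. If neither does, all three complexes vanish on $Y$.

Otherwise, say $w\in W_\lambda$. Then each of the three restrictions to $Y$ is extended by zero from the orbit through $w$. This orbit is $\{w\}$ for one root subgroup, and is $\mathbb{A}^1=Y\setminus\{s_\alpha w\}$ for the other. The twist is equivariantly trivial on $\mathbb{A}^1$, and the stalk of each complex at $w$ lies in degrees of one parity. Hence $\Theta|_Y$ and $\cG|_Y$ are sums of shifts of one of the sheaves $\C_{\{w\}}$, $\C_{\mathbb{A}^1}$, and $\cF|_Y$ is a sum of shifts of the other. The equivariant maps between these two sheaves are generated over $R$ by the restriction map and the Gysin map. Their composite, in either order, is the Euler class $\pm\alpha$. So $(f\circ m)|_Y$ is divisible by $\alpha$.
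\end{proof}

\subsection{The equivalence}

\begin{proof}[Proof of Theorem \ref{thm:lambda}]
Let $\sB_u$ be the indecomposable Soergel bimodule of $u\in W_\lambda$. For a reduced word $\mathbf{s}$ of $u$, it is the summand of $\sB_{\mathbf{s}}$ which does not occur, up to shift, for any shorter word. By (T3), $\IC^x_u$ is characterized in the same way inside $\mathcal{B}^x_{\mathbf{s}}$. Since $q_{x,x}=1$, Proposition \ref{prop:image} shows that $\MM$ is fully faithful for fixed $x$. Therefore $\MM(\IC^x_u)\cong R_{\bar x}\sB_u\sh{n(1,x)}$.

Put $\sB=\bigoplus_u\sB_u$ and $\IC^x=\bigoplus_u\IC^x_u$. Passing to summands in Proposition \ref{prop:image}, we see that $f\mapsto\MM(f)/q_{x,y}$ is an isomorphism
\begin{equation}\label{eq:bimod}
\Ext^*_T(\IC^y,\IC^x)\cong\Hom^*(R_{\bar y}\sB,R_{\bar x}\sB)\sh{n(x,y)}.
\end{equation}
Under it, the Yoneda product becomes composition of bimodule maps multiplied by $q_{x,y}q_{y,z}/q_{x,z}$. This factor is the product of the positive non-integral roots whose walls separate the chamber of $y$ from those of both $x$ and $z$. It equals $1$ if $n(x,y)+n(y,z)=n(x,z)$, and has positive degree otherwise.

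Now apply $\C\otimes_R-$. By Lemma \ref{lem:rank}, the left-hand side of \eqref{eq:bimod} becomes $\Ext^*(\IC^y,\IC^x)$. To identify the right-hand side, let $G_\lambda$ be the connected reductive group with maximal torus $T$ and root system $\Phi_\lambda$. The argument above applies to untwisted sheaves on its flag variety, where all the $q_{x,y}$ are $1$ and the bimodules are the same. Together with Proposition \ref{prop:ext} for that flag variety, it gives isomorphisms
\[\C\otimes_R\Hom^*(R_{\bar y}\sB,R_{\bar x}\sB)\cong I_{\bar x^{-1}\bar y}\]
compatible with composition. Hence $\Ext^*(L(\lambda),L(\lambda))\cong E_\lambda$.

For formality, we pass to \'etale sheaves and take $\sigma$ as in Proposition \ref{prop:formal}. After replacing $\sigma$ by a power, we may assume that it fixes the roots of unity of order dividing that of $\mathcal{L}$. Then $\sigma^*$ acts compatibly on $D^T_\lambda$ and $D_\lambda$, and preserves the isomorphism class of each $\IC^x_u$. It acts on both copies of $R$ by $a^{\deg}$, for some $a$ of infinite order.

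Fix an isomorphism $\sigma^*\Theta\cong\Theta$. An isomorphism $\sigma^*\IC^x_u\cong\IC^x_u$ in $D^T_\lambda$ then gives an automorphism $\tau$ of $\MM(\IC^x_u)$, and $a^{-\deg}\tau$ is a bimodule automorphism of degree zero. By Proposition \ref{prop:image} this is a scalar, so after rescaling we have $\tau=a^{\deg}$. As $\MM$ is faithful, $\sigma$ acts by $a^i$ on $\Ext^i_T(\IC^y,\IC^x)$, and hence on its quotient $\Ext^i(\IC^y,\IC^x)$. By Lemma \ref{lem:sullivan}, $\REnd(L(\lambda))$ is formal.

Lemma \ref{lem:rational} extends these conclusions to all regular $\lambda$. The descriptions of $\Da_\lambda$ and $\mathcal{A}_\lambda$ now follow by the arguments of Section \ref{sec:main}, which used only that $L$ is semisimple and compact and that $\REnd(L)$ is formal.
\end{proof}

\begin{thebibliography}{BBAMY26}

\bibitem[BB81]{BB} A.~Beilinson and J.~Bernstein. Localisation de $\mathfrak{g}$-modules. \emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 292:15--18, 1981.

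\bibitem[BBAMY26]{BBAMY} R.~Bezrukavnikov, P.~Boixeda Alvarez, M.~McBreen, and Z.~Yun. Affine Springer fiber and the small quantum group, 2026. arXiv:2604.11966.

\bibitem[BBD82]{BBD} A.~Beilinson, J.~Bernstein, and P.~Deligne. Faisceaux pervers. \emph{Ast\'erisque}, 100:5--171, 1982.

\bibitem[BBM04]{BBM} A.~Beilinson, R.~Bezrukavnikov, and I.~Mirkovi\'c. Tilting exercises. \emph{Mosc. Math. J.}, 4:547--557, 2004.

\bibitem[BGS96]{BGS} A.~Beilinson, V.~Ginzburg, and W.~Soergel. Koszul duality patterns in representation theory. \emph{J. Amer. Math. Soc.}, 9:473--527, 1996.

\bibitem[BM25]{BM} P.~Boixeda Alvarez and C.~Morton-Ferguson. Weight modules and gluing of sheaves on the flag variety, 2025. arXiv:2509.25156.

\bibitem[Fer90]{Fer} S.~L. Fernando. Lie algebra modules with finite-dimensional weight spaces. I. \emph{Trans. Amer. Math. Soc.}, 322:757--781, 1990.

\bibitem[GKM98]{GKM} M.~Goresky, R.~Kottwitz, and R.~MacPherson. Equivariant cohomology, Koszul duality, and the localization theorem. \emph{Invent. Math.}, 131:25--83, 1998.

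\bibitem[Kel94]{Kel} B.~Keller. Deriving DG categories. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 27:63--102, 1994.

\bibitem[KL80]{KL80} D.~Kazhdan and G.~Lusztig. Schubert varieties and Poincar\'e duality. \emph{Proc. Sympos. Pure Math.}, 36:185--203, 1980.

\bibitem[KL88]{KL} D.~Kazhdan and G.~Laumon. Gluing of perverse sheaves and discrete series representation. \emph{J. Geom. Phys.}, 5:63--120, 1988.

\bibitem[KM05]{KM} O.~Khomenko and V.~Mazorchuk. On Arkhipov's and Enright's functors. \emph{Math. Z.}, 249:357--386, 2005.

\bibitem[Lus84]{Lus} G.~Lusztig. \emph{Characters of reductive groups over a finite field}. Ann. of Math. Stud. 107, Princeton University Press, 1984.

\bibitem[LY20]{LY} G.~Lusztig and Z.~Yun. Endoscopy for Hecke categories, character sheaves and representations. \emph{Forum Math. Pi}, 8:e12, 2020. Revised version, arXiv:1904.01176.

\bibitem[MF25]{MF} C.~Morton-Ferguson. Kazhdan--Laumon category $\mathcal{O}$, Braverman--Kazhdan Schwartz space, and the semi-infinite flag variety. \emph{Represent. Theory}, 29:1--34, 2025.

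\bibitem[MOS09]{MOS} V.~Mazorchuk, S.~Ovsienko, and C.~Stroppel. Quadratic duals, Koszul dual functors, and applications. \emph{Trans. Amer. Math. Soc.}, 361:1129--1172, 2009.

\bibitem[Pet14]{Pet} D.~Petersen. Minimal models, GT-action and formality of the little disk operad. \emph{Selecta Math. (N.S.)}, 20:817--822, 2014.

\bibitem[Pol01]{Pol} A.~Polishchuk. Gluing of perverse sheaves on the basic affine space. \emph{Selecta Math. (N.S.)}, 7:83--147, 2001. With an appendix by R.~Bezrukavnikov and the author.

\bibitem[Soe90]{Soe90} W.~Soergel. Kategorie $\mathcal{O}$, perverse Garben und Moduln \"uber den Koinvarianten zur Weylgruppe. \emph{J. Amer. Math. Soc.}, 3:421--445, 1990.

\bibitem[Soe07]{Soe07} W.~Soergel. Kazhdan-Lusztig-Polynome und unzerlegbare Bimoduln \"uber Polynomringen. \emph{J. Inst. Math. Jussieu}, 6:501--525, 2007.

\bibitem[Sul77]{Sul} D.~Sullivan. Infinitesimal computations in topology. \emph{Publ. Math. IH\'ES}, 47:269--331, 1977.

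\bibitem[Web16]{Web} B.~Webster. Koszul duality between Higgs and Coulomb categories $\mathcal{O}$, 2016. arXiv:1611.06541.

\end{thebibliography}

\end{document}
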